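\documentclass[reqno]{amsart}
\usepackage{amssymb,bm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbf A}\newcommand{\B}{\mathbf B}\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathbf I}\newcommand{\K}{\mathbf K}\newcommand{\T}{\mathbf T}
\newcommand{\bH}{\mathbf H}\newcommand{\bP}{\mathbf P}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\w}{\mathbf w}
\newcommand{\x}{\mathbf x}\newcommand{\y}{\mathbf y}\newcommand{\z}{\mathbf z}
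\newcommand{\h}{\mathbf h}\newcommand{\e}{\mathbf e}
\newcommand{\bmu}{{\bm\mu}}\newcommand{\bnu}{{\bm\nu}}\newcommand{\bxi}{{\bm\xi}}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sspan}{span}

\title[A square-root law for parametric Hermitian eigenproblems]
{A square-root law for certified model order reduction of parametric Hermitian eigenproblems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large a reduced space must be to approximate the ground states of a Hermitian matrix that depends analytically on $p$ parameters. Suppose that the first two parameter derivatives are bounded by $M$ and that $\lambda_{m+1}-\lambda_1\ge\gamma_*$. Then the worst-case dimension for accuracy $\eps$ is
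\[
m\,(M/\gamma_*)^{p/2}\log^p(1/\eps),
\]
up to constants depending only on $p$. Eigenvalues may cross freely, and no cluster needs to be isolated. The exponent $p/2$ is half of the one given by analytic perturbation theory. A two-stage greedy algorithm attains the bound with eigenvector snapshots, certifies the result on the entire parameter domain, and uses a number of full-order solves of optimal order. For quantum spin systems with $L$ sites and extensive susceptibility, we prove a lower bound of order $L^{p/2}$ without any gap assumption. For every gapped system of this kind, the reduced dimension at fixed accuracy is therefore exactly of order $L^{p/2}$. For the transverse-field Ising chain, this law holds across the critical point up to one logarithm.
\end{abstract}

\maketitle
{\footnotesize\textsc{Keywords:} parametric eigenvalue problem, reduced basis method, eigenvector continuation, Kolmogorov width, spectral gap, Macbeath region, quantum spin systems.}

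{\footnotesize\textsc{AMS subject classification:} 41A46, 65F15, 52A41, 82B20.}

\section{Introduction}

Let $\A(\bmu)\in\C^{N\times N}$ be a Hermitian matrix that depends analytically on a parameter $\bmu$ in a compact set $\cP\subseteq\R^p$, with eigenvalues $\lambda_1(\bmu)\le\dots\le\lambda_N(\bmu)$. Projection-based \emph{model order reduction} replaces $\A(\bmu)$ by its compression to a subspace $\cV\subseteq\C^N$. To reproduce the ground states, $\cV$ has to approximate the solution set
\[
\cM:=\{\bu\in\C^N:\ \|\bu\|=1,\ \A(\bmu)\bu=\lambda_1(\bmu)\bu\text{ for some }\bmu\in\cP\}.
\]
Every such method is thus limited by the number
\begin{equation}\label{eq:n}
n(\eps):=\min\{\dim\cV:\ \dist(\bu,\cV)\le\eps\text{ for all }\bu\in\cM\},
\end{equation}
which is the first $n$ for which the Kolmogorov $n$-width of $\cM$ is at most $\eps$.

The size of $n(\eps)$ is decisive for \emph{quantum spin systems}, where $N$ grows exponentially with the number $L$ of sites. In \cite{Her22}, the smallness of $n(\eps)$ across entire phase diagrams is a working assumption supported by experiments. For a spin chain with two parameters, \cite{Bre23} reports reduced dimensions that grow only like $L^{0.65}$ to $L^{0.8}$. Manucci, Stamm and Zeng \cite{MSZ25} developed a posteriori certification for such reduced models. They identify the Kolmogorov width as the limiting quantity, and they show by an example that analyticity and a spectral gap alone do not make it small. This leaves open how large $n(\eps)$ actually is, and whether a certified method can reach it. We answer both questions in the worst case, and we find the exact growth in $L$ for gapped spin systems with extensive susceptibility.

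\subsection{Literature review and state-of-the-art}
Greedy subspace methods with computable bounds for $\lambda_1$ are studied in \cite{SirK16,ManMG24}, and \cite{MSZ25} extends them to the spectral gap and the eigenspace. In physics, the use of eigenvector snapshots is known as eigenvector continuation \cite{Fra18}.

Global a priori estimates rest on the holomorphy of a simple eigenpair or of an isolated spectral projector \cite{AndS12,SirK16,GSH23,Sri26}. If $M$ bounds the parameter derivatives of $\A$ and $\gamma$ is the isolation distance, perturbation theory gives a radius of holomorphy of order $\gamma/M$. This leads to a dimension of order $(M/\gamma)^p\log^p(1/\eps)$; see \cite{Sri26}. For the lowest $m$ eigenvalues, the argument requires $\lambda_m<\lambda_{m+1}$ on the whole domain.

Local expansions around one parameter are analyzed in \cite{GarS24,StaZ26,DML26}. The closest of these to our results on spin systems is the work of Duan, Mo and Luo \cite{DML26}. For a unique gapped ground state of a short-range lattice Hamiltonian, they show that snapshots are effective within a distance of order $L^{-1/2}$. Under an additional analyticity assumption, they obtain a sample count $O(\log^p(1/\eps))$ at that scale. This suggests the global order $L^{p/2}$.

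A square root is also known in adiabatic quantum computation. For $p=1$, Chiang, Xu and Somma \cite{CXS14} bound the length of the ground state path by $O(\gamma^{-1/2})$, using the second derivative of the ground energy. Han and Choi \cite{HanC26} refine this for isolated clusters and non-uniform gaps. A length bound controls covering numbers of a curve, so it yields only an algebraic rate in $\eps$, and only for one parameter.

Our geometric tool comes from polytope approximation, namely Macbeath regions \cite{ELR70} and the method of Arya, Arya, da Fonseca and Mount \cite{AAFM} for counting them by polarity. Splitting the parameter domain into cells with their own reduced spaces is the idea of $hp$ reduced basis methods \cite{EPR10}.

\subsection{Main contributions}
Let $\gamma_*\le M$ be a lower bound for $\lambda_{m+1}-\lambda_1$ on $\cP$. This difference is positive as soon as $\lambda_1$ has multiplicity at most $m$. Our main result, Theorem~\ref{thm:main}, gives
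\begin{equation}\label{eq:law}
n(\eps)\le C\,m\,(M/\gamma_*)^{p/2}\log^p(1/\eps),\qquad 0<\eps\le\tfrac12,
\end{equation}
where $C$ depends only on $p$. It also gives a better bound when the gap is small only on a small set. The proof is an algorithm that uses $O((M/\gamma_*)^{p/2}\log^p(1/\eps))$ calls to an eigensolver and needs no prior knowledge of the gap. Its error bounds hold at every point of $\cP$.

Theorem~\ref{thm:lower} shows that \eqref{eq:law} is sharp simultaneously in $m$, $M/\gamma_*$ and $\eps$, already for affine families. The square root is a property of the edge of the spectrum: Example~\ref{ex:interior} shows that it fails for interior eigenvalues.

For spin systems $M$ is of order $L$, so \eqref{eq:law} is polynomial in $L$ whenever $m$ and $1/\gamma_*$ are. Theorem~\ref{thm:spin} gives the lower bound $n(1/2)\ge cL^{p/2}$ for each few-body model with extensive susceptibility, gapped or not. For gapped models the two bounds match at fixed $\eps$.

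The main new observation is Theorem~\ref{thm:relative}. Wherever the \emph{scalar} function $\lambda_1$ is affine up to an error of the size of the gap, the perturbation of the \emph{matrix} is small in the sense of quadratic forms, however large its norm is. Convexity then limits the number of such regions that are needed.

\subsection{Organization of the manuscript}
Section~\ref{sec:found} contains the setting and the relative perturbation bound. Section~\ref{sec:local} constructs one cell and its reduced space. Section~\ref{sec:greedy} presents the algorithm and proves \eqref{eq:law}. Section~\ref{sec:opt} treats lower bounds and spin systems, and Section~\ref{sec:concl} concludes. A packing estimate is proved in the appendix.

\subsection{General notations}
We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\x\|_\T:=(\x^*\T\x)^{1/2}$ for a positive definite matrix $\T$. Inequalities between Hermitian matrices are meant as quadratic forms. The closed ball of radius $r$ about $0$ in $\R^p$ is $\cB_r$. Orthonormal eigenvectors of $\A(\bmu)$ for $\lambda_1(\bmu),\lambda_2(\bmu),\dots$ are denoted by $\w_1(\bmu),\w_2(\bmu),\dots$, with arbitrary choices at multiple eigenvalues. The eigenvalues of the compression of $\A(\bmu)$ to $\cV$ are $\lambda_1^\cV(\bmu)\le\lambda_2^\cV(\bmu)\le\cdots$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $p$.

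\section{Theoretical foundations}\label{sec:found}

We first state our assumptions. We then attach to each parameter a convex neighborhood, defined through $\lambda_1$ alone, and show that it controls the whole matrix.

\subsection{Problem setting and general discussions}

\begin{assumption}\label{ass}
The set $\cP\subseteq\cB_1$ is nonempty and compact, and the following hold.
\begin{enumerate}[label=\roman*)]
\item \textbf{Analyticity.} The map $\A$ is holomorphic near $\{\z\in\C^p:\|\z\|\le3\}$ and Hermitian at real points. For all $\z$ in this set and all $\h\in\R^p$,
\[
\|\A'(\z)\h\|\le M\|\h\|,\qquad \|\A''(\z)[\h,\h]\|\le M\|\h\|^2 .
\]
\item \textbf{Bounded degeneracy.} For an integer $1\le m<N$, the function
\[
\gamma(\bmu):=\min\{M,\ \lambda_{m+1}(\bmu)-\lambda_1(\bmu)\}
\]
satisfies $\gamma_*:=\min_{\cP}\gamma>0$.
\end{enumerate}
\end{assumption}

No gap is assumed outside $\cP$, and neither $N$ nor $\|\A(0)\|$ will enter our estimates. The radii are a normalization. Indeed, let $\A(\bmu)=\sum_q\theta_q(\bmu)\A_q$ with functions $\theta_q$ that are real analytic near an arbitrary compact domain, as in \cite{MSZ25}. Cover the domain by finitely many small balls and rescale each of them. Then i) holds with $M\le C_\theta\sum_q\|\A_q\|$, where $C_\theta$ and the number of balls depend only on the domain and the $\theta_q$.

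A \emph{full-order solve} is the exact computation of $\lambda_1,\dots,\lambda_{m+1}$ and $\w_1,\dots,\w_m$ at one point of $\cB_2$.

\subsection{Sections of the ground energy}
Define
\[
F(\bmu):=M\|\bmu\|^2-\lambda_1(\bmu),\qquad
D(\bmu,\h):=F(\bmu+\h)+F(\bmu-\h)-2F(\bmu).
\]
The function $F$ is $7M$-Lipschitz on $\cB_3$. Moreover,
\[
F(\bmu)-\tfrac M2\|\bmu\|^2=\max_{\|\bu\|=1}\big(\tfrac M2\|\bmu\|^2-\bu^*\A(\bmu)\bu\big)
\]
is a maximum of convex functions. Hence $F$ is convex and $D(\bmu,\h)\ge M\|\h\|^2$. For $\bmu\in\cB_2$ and $0<\delta\le M$, we define the \emph{section}
\[
\cS(\bmu,\delta):=\{\h\in\cB_1:\ D(\bmu,\h)\le\delta\}.
\]
It is a convex body that is symmetric about $0$ and increases with $\delta$. The lower bound on $D$ gives
\begin{equation}\label{eq:section}
\cS(\bmu,\delta)\subseteq\cB_{\sqrt{\delta/M}},\qquad
D(\bmu,\h)=\delta\quad\text{for }\h\in\partial\cS(\bmu,\delta).
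\end{equation}
Sections can be very thin, for instance close to a level crossing.

\subsection{A relative perturbation bound}
Fix $\bmu\in\cP$, and put $\delta:=\gamma(\bmu)$ and $\cS:=\cS(\bmu,\delta)$. With the linear function $g(\z):=\w_1(\bmu)^*(\A'(\bmu)\z)\w_1(\bmu)$, set
\begin{equation}\label{eq:T}
\T(\z):=\I+\delta^{-1}\big(\A(\bmu+\z)-(\lambda_1(\bmu)+g(\z))\I\big),\qquad \T_0:=\T(0)\ge\I .
\end{equation}
For real $\h$, the matrices $\T(\h)$ and $\A(\bmu+\h)$ have the same eigenvectors, in the same order.

\begin{theorem}[Relative bound on a section]\label{thm:relative}
For all $\h\in\cS$ and all $\zeta\in\C$ with $|\zeta|\le1$,
\[
\|\T_0^{-1/2}\,\T(\zeta\h)\,\T_0^{-1/2}-\I\|\le|\zeta|+\tfrac12|\zeta|^2 .
\]
\end{theorem}

By contrast, the absolute perturbation $\|\T(\h)-\T_0\|$ can be of order $\sqrt{M/\delta}$ on $\cS$.

\begin{proof}
Let $a:=M\|\h\|^2/2$, so that $a\le\delta/2$ by \eqref{eq:section}. Taylor's formula gives
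\begin{equation}\label{eq:taylor}
\|\A(\bmu+\zeta\h)-\A(\bmu)-\zeta\A'(\bmu)\h\|\le|\zeta|^2a .
\end{equation}
Testing $\A(\bmu-\h)$ with $\w_1(\bmu)$, we find $\lambda_1(\bmu-\h)\le\lambda_1(\bmu)-g(\h)+a$. By the definition of $D$,
\[
\lambda_1(\bmu+\h)=2\lambda_1(\bmu)-\lambda_1(\bmu-\h)+4a-D(\bmu,\h)\ge\lambda_1(\bmu)+g(\h)+3a-\delta .
\]
Therefore
\[
\A(\bmu)+\A'(\bmu)\h\ge\A(\bmu+\h)-a\I\ge(\lambda_1(\bmu)+g(\h)-\delta)\I .
\]
For the Hermitian matrix $\B:=\delta^{-1}(\A'(\bmu)\h-g(\h)\I)$, this says that $\T_0+\B\ge0$. The same argument applies to $-\h\in\cS$ and gives $\T_0-\B\ge0$. Hence $\|\T_0^{-1/2}\B\T_0^{-1/2}\|\le1$. Finally, $\|\T(\zeta\h)-\T_0-\zeta\B\|\le|\zeta|^2/2$ by \eqref{eq:taylor}, and $\|\T_0^{-1/2}\|\le1$.
\end{proof}

\begin{corollary}[Stability of the gap]\label{cor:gap}
Let $\h\in\frac1{64}\cS$, and let $t_1(\h)\le t_2(\h)\le\cdots$ be the eigenvalues of $\T(\h)$. Then
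\begin{equation}\label{eq:equiv}
0.98\,\T_0\le\T(\h)\le1.02\,\T_0,\qquad 0.98\le t_1(\h)\le1.02,\qquad t_{m+1}(\h)\ge1.96,
\end{equation}
and $|\gamma(\bmu+\h)-\delta|\le0.06\,\delta$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:relative} with $\zeta=1/64$. The min-max principle then gives $0.98\le t_i(\h)/t_i(0)\le1.02$, where $t_1(0)=1$ and $t_{m+1}(0)\ge2$. Now use $\gamma(\bmu+\h)=\min\{M,\delta(t_{m+1}(\h)-t_1(\h))\}$. This is at least $0.94\,\delta$. If $\delta=M$, it is at most $\delta$. If $\delta<M$, then $t_{m+1}(0)=2$ and it is at most $1.06\,\delta$.
\end{proof}

\section{Practical error bounds on a single cell}\label{sec:local}

We keep $\bmu$, $\delta$, $\cS$ and $\T$ as above. We first replace $\cS$ by a computable parallelepiped. We then show that snapshots in it converge at a rate that does not depend on the problem.

\subsection{Construction of a cell}
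Once $\lambda_1(\bmu)$ is known, deciding whether $\h\in\cS$ takes two full-order solves.

\begin{lemma}\label{lem:cell}
With at most $C(\delta/M)^{p/2}/\vol\cS$ full-order solves, one can find an invertible matrix $\E\in\R^{p\times p}$ whose columns lie in $\cS$ and for which $\cS\subseteq4\E[-1,1]^p$.
\end{lemma}

\begin{proof}
Let $r:=\sqrt{\delta/M}$. By successive halving, find the largest $\rho\in\{r,r/2,r/4,\dots\}$ such that all columns of $\rho\I$ lie in $\cS$, and start with $\E=\rho\I$. Test whether $\E\z\in\cS$ for one of the finitely many $\z\in p^{-1}\Z^p$ with $\|\z\|_\infty=2$. If so, pick $q$ with $|z_q|=2$, replace the $q$-th column of $\E$ by $\E\z$, and repeat.

Each replacement doubles $|\det\E|$, and $|\det\E|\le r^p$ by \eqref{eq:section}. So the procedure stops after at most $C(1+\log_2(r/\rho))\le Cr/\rho$ solves. There is a coordinate vector $\e_q$ with $2\rho\e_q\notin\cS$. By symmetry and convexity, all chords of $\cS$ parallel to $\e_q$ have length at most $4\rho$. Hence $\vol\cS\le4\rho(2r)^{p-1}$, that is, $r/\rho\le Cr^p/\vol\cS$.

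Suppose that the inclusion fails at termination. Then $\E\x\in\cS$ for some $\x$ with $\|\x\|_\infty=4$. Round $\x/2$ to a nearest point $\z\in p^{-1}\Z^p$. We have $\|\z\|_\infty=2$ and $\|2\z-\x\|_1\le1$, so $\E(2\z-\x)\in\cS$. By convexity $\E\z\in\cS$, which contradicts termination.
\end{proof}

We call $\cC:=\bmu+\frac1{64p}\E[-1,1]^p$ the \emph{cell} with center $\bmu$. Since $\E[-1,1]^p\subseteq p\,\cS$, it satisfies
\begin{equation}\label{eq:cell}
\bmu+\tfrac1{256p}\cS\ \subseteq\ \cC\ \subseteq\ \bmu+\tfrac1{64}\cS .
\end{equation}

\subsection{Snapshot approximation without an isolated cluster}
Given $0<\eps\le1/2$, let $k$ be the least positive integer with
\begin{equation}\label{eq:k}
6\,(1+\log k)^p\,(2/3)^k\le\eps .
\end{equation}
Then $k\le C\log(1/\eps)$. Take the tensor grid of the $k$ Chebyshev zeros in $[-1,1]^p$, and let $\bmu+\bxi_a$, $a=1,\dots,k^p$, be its affine image in $\cC$. The reduced space of the cell is
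\begin{equation}\label{eq:V}
\cV_\cC:=\sspan\{\w_i(\bmu+\bxi_a):\ 1\le i\le m,\ 1\le a\le k^p\}.
\end{equation}

\begin{proposition}\label{prop:local}
Let $\bnu\in\cC$, and let $\cU$ be the sum of the eigenspaces of $\A(\bnu)$ for the eigenvalues not exceeding $\lambda_1(\bnu)+\delta/5$. Then every subspace $\cV\supseteq\cV_\cC$ satisfies
\[
\dist(\bu,\cV)\le\eps\|\bu\|\quad(\bu\in\cU),\qquad
0\le\lambda_i^\cV(\bnu)-\lambda_i(\bnu)\le\eps^2\delta\quad(i\le\dim\cU).
\]
\end{proposition}

The span of $\w_1,\dots,\w_m$ need not be continuous on $\cC$, so it cannot be interpolated. Instead, we interpolate $k$ steps of inverse iteration.

\begin{proof}
Write $\bnu=\bmu+\h$, and let $\bu\in\cU$ be a unit vector. By \eqref{eq:equiv}, the eigenvalues of $\T(\h)$ on $\cU$ lie in $[0.98,5/4]$. Define
\[
\x:=\T(\h)^k\bu,\qquad \Phi(\z):=\T(\z)^{-k}\x .
\]
Then $\|\x\|\le(5/4)^k$ and $\Phi(\h)=\bu$.

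\emph{Step 1: $\Phi$ is close to a polynomial.}
Let $\h'\in\cS$ and $|\zeta|\le1/4$. By Theorem~\ref{thm:relative}, $\T(\zeta\h')=\T_0^{1/2}(\I+\mathbf X)\T_0^{1/2}$ with $\|\mathbf X\|\le9/32$. Since $\T_0\ge\I$, it follows that
\[
\|\T(\zeta\h')^{-1}\|\le\|\T_0^{1/2}\T(\zeta\h')^{-1}\|\le\tfrac{32}{23}\le\tfrac75 .
\]
Thus $\zeta\mapsto\Phi(\zeta\h')$ is holomorphic on this disc, and $\|\Phi(\zeta\h')\|_{\T_0}\le(7/4)^k$. By Cauchy's estimate, the homogeneous Taylor term of degree $j$ of $\Phi$ at $0$ has $\T_0$-norm at most $16^{-j}(7/4)^k$ on $\frac1{64}\cS$. On that set, $\Phi$ therefore differs from its Taylor polynomial of total degree $k-1$ by at most $\frac{16}{15}(7/64)^k$.

Let $\ell_a$ be the tensor Lagrange polynomials of the nodes $\bxi_a$. They reproduce polynomials of total degree $k-1$. The Lebesgue constant of $k$ Chebyshev zeros is at most $1+\frac2\pi\log k$ \cite{Riv90}, so $\sum_a|\ell_a(\h)|\le\Lambda:=(1+\log k)^p$. With \eqref{eq:cell}, we obtain
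\begin{equation}\label{eq:interp}
\Big\|\bu-\sum_a\ell_a(\h)\Phi(\bxi_a)\Big\|_{\T_0}\le2\Lambda\cdot\tfrac{16}{15}\,(7/64)^k\le0.4\,\Lambda\,(2/3)^k .
\end{equation}

\emph{Step 2: at the nodes, $\Phi$ is close to $\cV$.}
Expand $\Phi(\bxi_a)=\T(\bxi_a)^{-k}\x$ in the eigenvectors $\w_i(\bmu+\bxi_a)$. The part with $i\le m$ lies in $\cV$. The remaining part involves only eigenvalues $t_i(\bxi_a)\ge1.96$. By \eqref{eq:equiv}, its $\T_0$-norm is at most
\[
0.98^{-1/2}\,1.96^{1/2-k}\|\x\|\le\sqrt2\,(2/3)^k .
\]
Abbreviate $\T:=\T(\h)$, and let $\bm\Pi$ be the $\T$-orthogonal projector onto $\cV$. We combine the last estimate with \eqref{eq:interp}, \eqref{eq:equiv} and \eqref{eq:k}. Since $\sqrt{1.02}\,(\sqrt2+0.4)<2$, this yields
\begin{equation}\label{eq:energy}
\|\bu-\bm\Pi\bu\|_\T\le\eta\|\bu\|\quad\text{for all }\bu\in\cU,\qquad\eta:=\eps/3 .
\end{equation}
The first claim follows from $\T\ge0.98\,\I$.

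\emph{Step 3: eigenvalues.}
We use the classical Rayleigh--Ritz argument \cite{StrF73}. For $\bu\in\cU$, also $\T^{-1}\bu\in\cU$. Hence \eqref{eq:energy} gives
\[
|\bu^*(\bu-\bm\Pi\bu)|=\big|\big((\I-\bm\Pi)\T^{-1}\bu\big)^*\,\T\,(\bu-\bm\Pi\bu)\big|\le\eta^2\|\bu\|^2/0.98 .
\]
It follows that $\|\bm\Pi\bu\|^2\ge(1-2.05\eta^2)\|\bu\|^2$, while $\|\bm\Pi\bu\|_\T\le\|\bu\|_\T$. For $i\le\dim\cU$, apply the min-max principle to the $i$-dimensional space $\bm\Pi\sspan\{\w_1(\bnu),\dots,\w_i(\bnu)\}\subseteq\cV$. The $i$-th Ritz value of $\T$ is then at most
\[
t_i(\h)/(1-2.05\eta^2)\le t_i(\h)+3\eta^2,
\]
because $t_i(\h)\le5/4$ and $\eta\le1/6$. It is at least $t_i(\h)$. Multiplying by $\delta$ completes the proof.
\end{proof}

\section{A two stage greedy strategy}\label{sec:greedy}

The first stage covers $\cP$ by cells and thereby certifies the gap. The second stage builds the reduced spaces.

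\begin{algo}\label{alg}
The input is $\cP$, $M$, $m$, a tolerance $0<\eps\le1/2$, and an eigensolver.
\begin{enumerate}
\item As long as the cells found so far do not cover $\cP$, choose any uncovered point $\bmu_j\in\cP$. Compute $\gamma_j:=\gamma(\bmu_j)$, and construct the cell $\cC_j$ with center $\bmu_j$ by Lemma~\ref{lem:cell}.
\item For each cell, compute $\cV_j:=\cV_{\cC_j}$ from \eqref{eq:k} and \eqref{eq:V}.
\end{enumerate}
\end{algo}

Finding an uncovered point is a geometric problem in $\R^p$ that does not involve $\A$.

\subsection{Dimension and cost}
To account for a non-uniform gap, let $\delta_l:=2^{-l}M$ and define
\begin{equation}\label{eq:kappa}
\kappa:=\sum_{l\ge0:\ 2\delta_l>\gamma_*}\Big(\frac M{\delta_l}\Big)^{p/2}\big(\vol\{\bnu\in\cB_2:\gamma(\bnu)\le3\delta_l\}\big)^{1/2}.
\end{equation}
Summing a geometric series shows that $\kappa\le C(M/\gamma_*)^{p/2}$.

\begin{theorem}[Square-root law]\label{thm:main}
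Under Assumption~\ref{ass}, Algorithm~\ref{alg} terminates with $J\le C\kappa$ cells that cover $\cP$, and the following hold.
\begin{enumerate}[label=\roman*)]
\item Each space satisfies $\dim\cV_j\le C\,m\log^p(1/\eps)$.
\item The total number of full-order solves is at most $C(M/\gamma_*)^{p/2}\log^p(1/\eps)$.
\item Let $\bnu\in\cC_j$ and $\cV\supseteq\cV_j$. Then $|\gamma(\bnu)-\gamma_j|\le0.06\,\gamma_j$. All eigenvalues with $\lambda_i(\bnu)\le\lambda_1(\bnu)+\gamma_j/5$ satisfy
\[
0\le\lambda_i^\cV(\bnu)-\lambda_i(\bnu)\le\eps^2\gamma_j,
\]
and every unit vector in the sum of their eigenspaces is within distance $\eps$ of $\cV$.
\end{enumerate}
In particular, the single space $\cV_1+\dots+\cV_J$ shows that
\[
n(\eps)\le C\,m\,\kappa\log^p(1/\eps)\le C\,m\,(M/\gamma_*)^{p/2}\log^p(1/\eps).
\]
\end{theorem}

In the online phase one may use $\cV_j$ alone. By i), the size of that eigenproblem does not depend on $N$, $M$ or the gap.

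\begin{proof}
Part i) follows from \eqref{eq:k} and \eqref{eq:V}. Part iii) is Corollary~\ref{cor:gap} together with Proposition~\ref{prop:local}.

To count the cells, consider any finite number of steps of the first stage. Let $I_l$ be the set of indices $j$ with $\delta_l\le\gamma_j<2\delta_l$. Every index belongs to one such set with $l\ge0$ and $2\delta_l>\gamma_*$. Fix $l$, and put $\cS_j:=\cS(\bmu_j,\delta_l)\subseteq\cS(\bmu_j,\gamma_j)$ for $j\in I_l$. A new center is never covered by an earlier cell. So \eqref{eq:cell} gives
\[
\bmu_j-\bmu_i\notin s\,\cS_i\quad\text{for }i<j\text{ in }I_l,\qquad s:=\tfrac1{256p}.
\]
By Lemma~\ref{lem:pack}, the sets $\bmu_j+\frac s{17}\cS_j$ are pairwise disjoint, and
\begin{equation}\label{eq:dual}
\sum_{j\in I_l}\frac1{\vol\cS_j}\le C\Big(\frac M{\delta_l}\Big)^p .
\end{equation}
These disjoint sets lie in $\cB_2$, and $\gamma\le1.06\,\gamma_j\le3\delta_l$ on them by Corollary~\ref{cor:gap}. Hence
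\begin{equation}\label{eq:primal}
\sum_{j\in I_l}\vol\cS_j\le C\vol\{\bnu\in\cB_2:\gamma(\bnu)\le3\delta_l\}.
\end{equation}
By the Cauchy--Schwarz inequality, $|I_l|^2$ is at most the product of the sums in \eqref{eq:dual} and \eqref{eq:primal}. Summing over $l$ bounds the number of steps by $C\kappa$. Thus the first stage terminates, with $J\le C\kappa$.

By Lemma~\ref{lem:cell} and \eqref{eq:dual}, the cells with $j\in I_l$ cost at most
\[
C\Big(\frac{2\delta_l}M\Big)^{p/2}\sum_{j\in I_l}\frac1{\vol\cS_j}\le C\Big(\frac M{\delta_l}\Big)^{p/2}
\]
solves. The sum over $l$ is at most $C(M/\gamma_*)^{p/2}$. The second stage takes $Jk^p$ solves, which proves ii).
\end{proof}

\subsection{Certification of eigenspaces}
Part iii) leads to an online test that uses only reduced quantities. We set $\lambda_i^\cV:=+\infty$ for $i>\dim\cV$.

\begin{corollary}\label{cor:cert}
Let $\bnu\in\cC_j$, $\cV\supseteq\cV_j$ and $1\le s\le\dim\cV$. Suppose that, at $\bnu$,
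\[
\Delta:=\min\{\lambda_{s+1}^\cV,\ \lambda_1^\cV+\gamma_j/5\}-\lambda_s^\cV-\eps^2\gamma_j>0 .
\]
Then $\lambda_{s+1}-\lambda_s\ge\Delta$. Moreover, the orthogonal projectors $\bP$ and $\widehat\bP$ onto the spans of the first $s$ eigenvectors and of the first $s$ Ritz vectors satisfy
\[
\|\bP-\widehat\bP\|\le\eps\sqrt{s\gamma_j/\Delta}.
\]
\end{corollary}

\begin{proof}
We have $\lambda_s\le\lambda_s^\cV<\lambda_1^\cV+\gamma_j/5-\eps^2\gamma_j\le\lambda_1+\gamma_j/5$. So Theorem~\ref{thm:main}~iii) applies to $\lambda_1,\dots,\lambda_s$, and $s\le m$. If it also applies to $\lambda_{s+1}$, then $\lambda_{s+1}\ge\lambda_{s+1}^\cV-\eps^2\gamma_j$. Otherwise $\lambda_{s+1}>\lambda_1^\cV+\gamma_j/5-\eps^2\gamma_j$. In both cases $\lambda_{s+1}-\lambda_s\ge\Delta$.

Put $\A_+:=(\I-\bP)(\A-\lambda_s\I)\ge\Delta(\I-\bP)$ and $\A_-:=\bP(\lambda_s\I-\A)\ge0$. Then
\[
s\eps^2\gamma_j\ge\sum_{i\le s}(\lambda_i^\cV-\lambda_i)=\tr(\widehat\bP\A_+)+\tr((\I-\widehat\bP)\A_-)\ge\Delta\|(\I-\bP)\widehat\bP\|^2 .
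\]
The last norm equals $\|\bP-\widehat\bP\|$, because the two projectors have the same rank.
\end{proof}

\begin{remark}
Let $s$ be the multiplicity of $\lambda_1(\bnu)$. Then $\Delta\ge\min\{\lambda_{s+1}-\lambda_1,\gamma_j/5\}-2\eps^2\gamma_j$. The spectral gap $\lambda_{s+1}-\lambda_1$ used in \cite{MSZ25} may be far smaller than $\gamma_j$, as at a narrow avoided crossing. It affects only the choice of $\eps$, and so it enters the dimension only through a logarithm. The test certifies a cluster of $s$ eigenvalues; it does not decide whether they are exactly equal.
\end{remark}

\section{Optimality and quantum spin systems}\label{sec:opt}

Both lower bounds use the following consequence of the Eckart--Young theorem. Suppose that $n$ vectors in a Hilbert space have a Gram matrix $\ge\sigma^2\I$, and that each is within distance $\eps$ of a subspace $\cV$. Then $(n-\dim\cV)\sigma^2\le n\eps^2$, that is,
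\begin{equation}\label{eq:EY}
\dim\cV\ge n\,(1-\eps^2/\sigma^2).
\end{equation}

\subsection{A matching lower bound}

\begin{theorem}[Sharpness]\label{thm:lower}
Let $p,m\ge1$, $0<\eps\le1/2$, $\gamma_0>0$ and $M\ge18p^{5/2}\gamma_0$. There are an affine family $\A$ and a set $\cP$ that satisfy Assumption~\ref{ass} with $\gamma_*\ge\gamma_0$, and for which
\[
n(\eps)\ge c\,m\,(M/\gamma_0)^{p/2}\log^p(1/\eps).
\]
If $m\ge2^p$, one can take $\cP=\cB_1$.
\end{theorem}

The same bound holds for the total dimension of any collection of local spaces, since their sum is admissible in \eqref{eq:n}. A solve returns $m$ vectors, so Theorem~\ref{thm:main}~ii) is also of optimal order among snapshot methods.

\begin{proof}
\emph{Step 1: one block.}
Let $\e_0,\dots,\e_b$ be the canonical basis of $\C^{b+1}$, where $b$ will be large. Let $\mathbf Z$ be the shift with $\mathbf Z\e_i=\e_{i+1}$ for $i<b$ and $\mathbf Z\e_b=0$. For $t\in\R$, put
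\[
\K(t):=(1+4t^2)\I-\e_0\e_0^*-\tfrac t2(\mathbf Z+\mathbf Z^*).
\]
We use $\|\mathbf Z+\mathbf Z^*\|\le2$, test with $\e_0$, and restrict to $\e_0^\perp$. This gives
\begin{equation}\label{eq:block}
4t^2-|t|\le\lambda_1(\K(t))\le4t^2,\qquad\lambda_2(\K(t))\ge1+4t^2-|t| .
\end{equation}
For $x=t/2$ and $\bv(x):=(1,x,\dots,x^b)^\top$, a direct computation yields
\[
\big(\K(t)-(4t^2-x^2)\I\big)\bv(x)=x^{b+2}\e_b .
\]
For $|t|\le1/4$, it follows from \eqref{eq:block} that $\bv(x)$ is within distance $2\cdot8^{-b}$ of the one-dimensional ground space of $\K(t)$.

Fix $d\ge1$, and let $x_i:=i/(8d)$ for $i=1,\dots,d$. The first $d$ rows of $[\bv(x_1)\ \cdots\ \bv(x_d)]$ form a Vandermonde matrix. The entries of its inverse are the coefficients of the Lagrange polynomials. Their absolute values sum to at most
\[
\sum_{i=1}^d\frac{(9/8)^{d-1}(8d)^{d-1}}{(i-1)!\,(d-i)!}=\frac{(18d)^{d-1}}{(d-1)!}\le\frac{50^d}{18}.
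\]
Also $1\le\|\bv(x_i)\|\le2$. For large $b$, the matrix of unit ground states of $\K(2x_1),\dots,\K(2x_d)$ therefore has smallest singular value at least $50^{-d}$.

\emph{Step 2: one parameter.}
For an integer $R\ge1$, define
\[
\B(s):=\bigoplus_{a=-R}^R\big(\K(s-a)-4s^2\I\big).
\]
This matrix is affine in $s$, and $\|\B'\|\le1+8R\le9R$. Let $|s|\le R$, let $a$ be a nearest integer, and put $t:=s-a$. We ignore the common shift $-4s^2$ and apply \eqref{eq:block}. The lowest eigenvalue is at most $4t^2\le1$. The second eigenvalue of block $a$ is at least $4t^2+1/2$, and that of every other block is at least $3/2$. In a block $a'$ with $|s-a'|\ge3/4$, even the first eigenvalue is at least $3/2$.

Hence at most two eigenvalues of $\B(s)$ are smaller than $\lambda_1(\B(s))+1/2$. If $|t|\le1/4$, there is only one, and it belongs to block $a$.

\emph{Step 3: tensor products.}
Take $R:=\lfloor(M/(18\sqrt p\,\gamma_0))^{1/2}\rfloor\ge p$, and set
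\[
\A(\bmu):=2\gamma_0\Big(\sum_{q=1}^p\I^{\otimes(q-1)}\otimes\B(R\mu_q)\otimes\I^{\otimes(p-q)}\Big)\otimes\I_{m'} .
\]
Then $\|\A'\h\|\le18\sqrt p\,\gamma_0R^2\|\h\|\le M\|\h\|$ and $\A''=0$. Consider the cubes $R^{-1}(\mathbf a+[-\frac14,\frac14]^p)$ with $\mathbf a\in\Z^p$ that lie in $\cB_1$. Their number $K$ is at least $(R/(2\sqrt p))^p$. Let $\cP$ be their union, with $m':=m$. If $m\ge2^p$, we may instead take $\cP=\cB_1$ and $m':=\lfloor m/2^p\rfloor$. In both cases Step 2 gives $\gamma_*\ge\gamma_0$.

Each cube and each basis vector of $\C^{m'}$ contribute $d^p$ elements of $\cM$, namely the tensor products of the ground states from Step 1. Different contributions are mutually orthogonal. We thus have $m'Kd^p$ elements of $\cM$ with smallest singular value $\sigma\ge50^{-pd}$, and $\sigma=1$ if $d=1$. Choose
\[
d:=\max\Big\{1,\Big\lfloor\frac{\log(1/(2\eps))}{p\log50}\Big\rfloor\Big\}\ge c\log(1/\eps).
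\]
Then $\sigma\ge2\eps$, and \eqref{eq:EY} gives $n(\eps)\ge\frac34m'Kd^p$.
\end{proof}

\begin{example}[Interior eigenvalues]\label{ex:interior}
For $\mathbf a\in\Z^p\cap\cB_R$, let $\bv_{\mathbf a}(\bmu):=\gamma_0(R\bmu-\mathbf a,1)\in\R^{p+1}$, and consider the affine family
\[
\bigoplus_{\mathbf a}\begin{bmatrix}0&\bv_{\mathbf a}(\bmu)^\top\\ \bv_{\mathbf a}(\bmu)&\mathbf 0\end{bmatrix},\qquad M=\gamma_0R .
\]
Its eigenvalues are $0$ and $\pm\|\bv_{\mathbf a}(\bmu)\|$, so the smallest positive eigenvalue has a fixed index. At $\bmu=\mathbf a/R$ this eigenvalue is simple and at distance at least $(\sqrt2-1)\gamma_0$ from all others, and its eigenvector lies in block $\mathbf a$. These points yield at least $c(M/\gamma_0)^p$ orthonormal eigenvectors. So the exponent $p$ cannot be lowered in the interior of the spectrum.
\end{example}

\subsection{Quantum spin systems}
We consider a sequence of Hamiltonians
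\begin{equation}\label{eq:spin}
\A(\bmu)=\A_0+\sum_{q=1}^p\mu_q\A_q,\qquad\A_q=\sum_X\A_{q,X},\qquad\cP=\cB_1,
\end{equation}
on $L$ sites, each carrying a finite-dimensional space. The term $\A_{q,X}$ is Hermitian and acts on a nonempty set $X$ of at most $b$ sites. We assume that $\sum_{X\ni x}\|\A_{q,X}\|\le1$ for every site $x$ and $q=0,\dots,p$. No lattice structure is required. Since $\|\A_q\|\le L$, we can take $M=\sqrt p\,L$.

A lower bound requires that the ground state actually responds to the parameters. We say that the sequence has \emph{extensive susceptibility} if one of the following conditions holds, with data independent of $L$.
\begin{enumerate}[label=(\alph*)]
\item For some $\alpha>0$, we have $-\nabla^2\lambda_1\ge\alpha L\,\I$ on a subset of $\cB_1$ of volume at least $\alpha$.
\item On a closed ball $\mathcal O\subseteq\cB_1$, we have $|\lambda_1-Lf|\le C_0$, where $f\in C^2(\mathcal O)$ has a negative definite Hessian.
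\end{enumerate}
For open translation-invariant chains of finite range, cutting the chain changes $\lambda_1$ by $O(1)$. Fekete's lemma then gives $|\lambda_1-Lf|\le C_0$ for the limiting energy per site $f$. For these chains, (b) only asks that $f$ be $C^2$ with a nonsingular Hessian near one interior point.

\begin{theorem}[Growth with the system size]\label{thm:spin}
If \eqref{eq:spin} has extensive susceptibility, then $n(1/2)\ge cL^{p/2}$. If, in addition, $\lambda_{m+1}-\lambda_1\ge\gamma_0>0$ on $\cB_1$ with $m$ and $\gamma_0$ independent of $L$, then
\[
c\,L^{p/2}\le n(\eps)\le C\,L^{p/2}\log^p(1/\eps),\qquad0<\eps\le\tfrac12 .
\]
Here $c$ and $C$ depend on $p$, $b$ and the data in the hypotheses, but not on $L$ or $\eps$.
\end{theorem}

For gapless systems with $m\le L^a$ and $\lambda_{m+1}-\lambda_1\ge L^{-z}$, where $z\ge0$, Theorem~\ref{thm:main} still gives the polynomial bound $n(\eps)\le CL^{a+(1+z)p/2}\log^p(1/\eps)$.

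We need a lemma stating that states with well-separated expectation values cannot share a small subspace, even if the observables do not commute. Its proof uses Fourier averaging in the spirit of \cite{BDM83}.

\begin{lemma}\label{lem:moment}
Let $\A_1,\dots,\A_p$ be Hermitian and $\sigma>0$. Let $\bu_1,\dots,\bu_K$ be unit vectors, and let $\y_1,\dots,\y_K\in\R^p$ lie in different cubes of the grid $\sigma\Z^p$. Suppose that
\[
\sum_{q=1}^p\|(\A_q-y_{j,q}\I)\bu_j\|^2\le\sigma^2\quad\text{for all }j .
\]
If $\dist(\bu_j,\cV)\le1/2$ for all $j$, then $\dim\cV\ge cK$.
\end{lemma}

\begin{proof}
Replace each $\y_j$ by the lower corner $\z_j\in\sigma\Z^p$ of its cube. The hypothesis then holds with $(1+\sqrt p)^2\sigma^2$ on the right. Let $R:=\lceil4\pi\sqrt p(1+\sqrt p)\rceil$. Keep at least $K/R^p$ indices for which the $\z_j$ are congruent modulo $R\sigma\Z^p$.

On the cube $[-\pi/(R\sigma),\pi/(R\sigma)]^p$ with normalized Lebesgue measure, define
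\[
\bm\phi_j(\mathbf t):=\exp\Big(\mathrm i\sum_qt_q(\A_q-z_{j,q}\I)\Big)\bu_j .
\]
Since $\bm\phi_i(\mathbf t)^*\bm\phi_j(\mathbf t)=e^{\mathrm i\mathbf t\cdot(\z_i-\z_j)}\bu_i^*\bu_j$, these functions are orthonormal in $L^2$. The spectral theorem and $|e^{\mathrm ix}-1|\le|x|$ give
\[
\|\bm\phi_j(\mathbf t)-\bu_j\|\le\|\mathbf t\|(1+\sqrt p)\sigma\le\tfrac14 .
\]
So each $\bm\phi_j$ is within distance $3/4$ of the space of constant $\cV$-valued functions. By \eqref{eq:EY}, $\dim\cV\ge\frac7{16}K/R^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
The upper bound is Theorem~\ref{thm:main}. We prove the lower bound in two steps.

\emph{Step 1: at most parameters, the variances are $O(L)$.}
The function $\lambda_1$ is concave and semialgebraic, hence analytic on an open set $\Omega$ of full measure. Along each coordinate line, $\partial_q\lambda_1$ is monotone with values in $[-L,L]$. Therefore $\int_{\Omega\cap\cB_1}\tr(-\nabla^2\lambda_1)\le p2^pL$. By Markov's inequality, the set
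\[
\Omega_\beta:=\{\bmu\in\Omega\cap\cB_1:\ \tr(-\nabla^2\lambda_1(\bmu))\le\beta L\}
\]
omits a volume of at most $p2^p/\beta$ from $\cB_1$.

Let $\bmu\in\Omega_\beta$, and put
\[
\w:=\w_1(\bmu),\quad \bH:=\A(\bmu)-\lambda_1(\bmu)\I,\quad \B:=\A_q-\partial_q\lambda_1(\bmu)\I,\quad \chi:=-\tfrac12\partial_q^2\lambda_1(\bmu).
\]
Then $0\le\A(\bmu+t\e_q)-\lambda_1(\bmu+t\e_q)\I=\bH+t\B+(t^2\chi+O(t^3))\I$. Testing with $\w$ shows that $\w^*\B\w=0$. Testing with $\w-t\rho\B\w$, dividing by $t^2$ and letting $t\to0$, we get
\[
\rho^2\,\w^*\B\bH\B\w-2\rho\|\B\w\|^2+\chi\ge0\qquad\text{for all }\rho\in\R .
\]
This yields the well-known double commutator inequality (cf.\ \cite{KLS88})
\[
\|\B\w\|^4\le\chi\,\w^*\B\bH\B\w=\tfrac\chi2\,\w^*[\A_q,[\A(\bmu),\A_q]]\w .
\]
The commutator $[\A(\bmu),\A_{q,X}]$ is a sum of terms acting on at most $2b$ sites, whose norms add up to at most $2b(1+\sqrt p)\|\A_{q,X}\|$. Commuting such a term with $\A_q$ multiplies its norm by at most $4b$. Hence the double commutator has norm at most $8b^2(1+\sqrt p)L$. Since $0\le\chi\le\beta L/2$, we conclude that
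\begin{equation}\label{eq:var}
\sum_q\|(\A_q-\partial_q\lambda_1(\bmu)\I)\w_1(\bmu)\|^2\le\sigma^2:=C_1L\qquad\text{on }\Omega_\beta,
\end{equation}
where $C_1$ depends only on $p$, $b$ and $\beta$.

\emph{Step 2: $\nabla\lambda_1(\Omega_\beta)$ meets at least $cL^{p/2}$ cubes of the grid $\sigma\Z^p$.}
The gradient of a concave function is injective on the set where its Hessian is negative definite. In case (a), choose $\beta$ such that $\Omega_\beta$ meets the given subset in a volume of at least $\alpha/2$. The area formula gives $\vol\nabla\lambda_1(\Omega_\beta)\ge(\alpha L)^p\alpha/2$. Each cube has volume $(C_1L)^{p/2}$, and the claim follows.

In case (b), let $\mathcal O'$ be the concentric ball of half the radius. Choose $\beta$ such that $\mathcal G:=\Omega_\beta\cap\mathcal O'$ has at least half the volume of $\mathcal O'$. We may assume that $L$ is large, since $n(1/2)\ge1$. By concavity, $\partial_q\lambda_1$ lies between the forward and backward difference quotients with step $L^{-1/2}$. Hence $\|\nabla\lambda_1-L\nabla f\|\le C\sqrt L$ on $\mathcal G$. The set $L\nabla f(\mathcal G)$ has volume at least $cL^p$, and it lies in the $C\sqrt L$-neighborhood of the cubes that meet $\nabla\lambda_1(\mathcal G)$. Again the claim follows.

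Pick one parameter for each of these cubes. By \eqref{eq:var}, Lemma~\ref{lem:moment} applies to the corresponding ground states and gives $n(1/2)\ge cL^{p/2}$.
\end{proof}

Our last example has two critical points and a phase in which $\lambda_2-\lambda_1$ is exponentially small. It shows what is gained by using \eqref{eq:kappa}.

\begin{example}[The transverse-field Ising chain]
With the Pauli matrices $\bm\sigma^x,\bm\sigma^z$ and $L\ge2$, let
\[
\A(\mu)=-\frac12\sum_{j=1}^{L-1}\bm\sigma^z_j\bm\sigma^z_{j+1}-\mu\sum_{j=1}^L\bm\sigma^x_j,\qquad\mu\in[-1,1].
\]
We claim that, with absolute constants,
\begin{equation}\label{eq:ising}
c\sqrt L\le n(\eps)\le C\sqrt L\,\log L\,\log(1/\eps),\qquad0<\eps\le\tfrac12 .
\end{equation}
Put $h:=2|\mu|$. Let $s_1\le\dots\le s_L$ be the singular values of the $L\times L$ bidiagonal matrix $\mathbf G$ with diagonal entries $h$ and subdiagonal entries $1$. By the free-fermion solution \cite{LSM61,Pfe70}, the eigenvalues of $\A(\mu)$ are the numbers $\frac12\sum_j\pm s_j$, and the limiting energy per site is
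\[
f(\mu)=-\frac1{2\pi}\int_0^\pi|2\mu+e^{\mathrm i\theta}|\,d\theta .
\]
This function is smooth near $0$ with $f''(0)<0$. So (b) holds, which gives the lower bound.

For the upper bound, take $m=2$ and $M=L$, and note that $\lambda_3-\lambda_1=s_2$. Deleting the last row and column of $\mathbf G^*\mathbf G$ leaves a tridiagonal Toeplitz matrix with entries $h,\,1+h^2,\,h$. By interlacing,
\[
s_2^2\ge1+h^2-2h\cos\frac\pi L=(1-h)^2+4h\sin^2\frac\pi{2L}.
\]
Thus $\gamma(\mu)\ge c(|1-h|+1/L)$ on $[-2,2]$, and $\vol\{\gamma\le3\delta\}\le C\delta$. The sum \eqref{eq:kappa} has $O(\log L)$ terms, each at most $C\sqrt L$. Theorem~\ref{thm:main} now gives \eqref{eq:ising}.
\end{example}

\section{Conclusions}\label{sec:concl}

For ground states of analytic Hermitian families, the worst-case reduced dimension is of order $m(M/\gamma_*)^{p/2}\log^p(1/\eps)$. A snapshot method attains this order and is certified on the whole parameter domain. For gapped spin systems with extensive susceptibility, the dimension at fixed accuracy is of order $L^{p/2}$, and the lower bound persists without a gap. This gives a rigorous mechanism for mild growth of the kind observed in \cite{Her22,Bre23}.

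The results have three limitations. The constants are not optimized and grow quickly with $p$. The cost bound assumes exact solves and concerns Algorithm~\ref{alg}, not the estimator-driven algorithms of \cite{MSZ25}. Finally, for a given model such as the bilinear-biquadratic chain, the algorithm certifies the gap at each fixed $L$, but an upper bound on the growth in $L$ still requires an estimate of $m$ and $\gamma$.

\appendix
\section{An auxiliary packing property}

The following lemma is a version, for convex functions, of known facts about Macbeath regions. Its first part follows \cite{ELR70}, and its second part follows the polarity idea of \cite{AAFM}. We give a direct proof of the form needed here.

We use two classical facts about convex bodies in $\R^p$; see \cite{Sch14}. If $\cY$ has centroid $0$, then $-\cY\subseteq p\,\cY$. If $\cS=-\cS$ has polar body $\cS^\circ$, then $\vol\cS\cdot\vol\cS^\circ\ge c$, by John's theorem.

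\begin{lemma}\label{lem:pack}
Let $0<\delta\le M$, $0<s\le1$ and $\bmu_1,\dots,\bmu_J\in\cB_1$, and put $\cS_j:=\cS(\bmu_j,\delta)$. Suppose that $\bmu_j-\bmu_i\notin s\,\cS_i$ for all $i<j$. Then the sets $\bmu_j+\frac s{17}\cS_j$ are pairwise disjoint, and
\[
\sum_{j=1}^J\frac1{\vol\cS_j}\le C\Big(\frac M{s\delta}\Big)^p .
\]
\end{lemma}

\begin{proof}
We write $\cS(\bmu):=\cS(\bmu,\delta)$ and $t:=s/17$.

\emph{Step 1: disjointness.}
We first show that, for $\bmu,\bnu\in\cB_2$,
\begin{equation}\label{eq:engulf}
\bnu-\bmu\in\tfrac12\cS(\bmu)\quad\Longrightarrow\quad\tfrac14\cS(\bmu)\subseteq\cS(\bnu).
\end{equation}
Subtract from $F$ a supporting affine function at $\bmu$; this does not change $D$. The resulting function is nonnegative, vanishes at $\bmu$, and is at most $\delta$ on $\bmu+\cS(\bmu)$. For $\h\in\frac12\cS(\bmu)$, both points $\bnu\pm\h$ lie in this set, so $D(\bnu,\h)\le2\delta$. Convexity gives $D(\bnu,\h/2)\le\delta$, which proves \eqref{eq:engulf}.

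If $\bnu-\bmu\in\frac18\cS(\bmu)$, then \eqref{eq:engulf} gives $\bmu-\bnu\in\frac12\cS(\bnu)$. A second application yields
\[
\tfrac14\cS(\bmu)\subseteq\cS(\bnu)\subseteq4\cS(\bmu).
\]
Now suppose that $\bnu\in(\bmu_i+t\cS_i)\cap(\bmu_j+t\cS_j)$ with $i<j$. Then $\cS_j\subseteq4\cS(\bnu)\subseteq16\cS_i$. Hence $\bmu_j-\bmu_i\in17t\,\cS_i=s\,\cS_i$, a contradiction.

\emph{Step 2: a small section has many approximate slopes.}
Consider the compact convex set
\[
\cY_j:=\{\y\in\R^p:\ F(\x)\ge F(\bmu_j)+\y\cdot(\x-\bmu_j)-\delta\text{ for all }\x\in\cB_3\}.
\]
Taking $\|\x-\bmu_j\|=1$ shows that $\cY_j\subseteq\cB_{8M}$. Let $\y_0\in\cY_j$ be a subgradient of $F$ at $\bmu_j$, and put
\[
\varphi(\x):=F(\bmu_j+\x)-F(\bmu_j)-\y_0\cdot\x\ge0 .
\]
Let $\h\in\partial\cS_j$. By \eqref{eq:section}, $\varphi(\h)+\varphi(-\h)=\delta$. After a change of sign, we may assume that $\varphi(\h)\ge\delta/2$. Then $\varphi(\tau\h)+\delta\ge\tau\delta/2$ wherever the left side is defined. This is clear for $\tau\le1$, and it follows from convexity for $\tau\ge1$.

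By the Hahn--Banach theorem, the functional $\tau\h\mapsto\tau\delta/2$ extends to a linear functional dominated by the convex function $\varphi+\delta$. In other words, there is $\y\in\cY_j$ with $(\y-\y_0)\cdot\h=\delta/2$. Comparing support functions, we obtain $\cY_j-\cY_j\supseteq\frac\delta2\cS_j^\circ$. If $\y_j$ is the centroid of $\cY_j$, then $\cY_j-\cY_j\subseteq(p+1)(\cY_j-\y_j)$. Therefore
\begin{equation}\label{eq:slopes}
\y_j+2a\delta\,\cS_j^\circ\subseteq\cY_j,\qquad a:=\frac1{4(p+1)} .
\end{equation}

\emph{Step 3: the sets $\cY_j':=\y_j+a\delta\,\cS_j^\circ$ have bounded overlap.}
Fix $\y$, put $G(\x):=F(\x)-\y\cdot\x$, and let $\|\cdot\|_j$ be the norm with unit ball $\cS_j$. If $\y\in\cY_j'$, then $\y+a\delta\,\cS_j^\circ\subseteq\cY_j$ by \eqref{eq:slopes}. Hence
\begin{equation}\label{eq:growth}
G(\x)\ge G(\bmu_j)-\delta+a\delta\|\x-\bmu_j\|_j\qquad\text{for all }\x\in\cB_3 .
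\end{equation}
Suppose that $\y\in\cY_i'\cap\cY_j'$, and let $\h\in\cS_j$. We use $D(\bmu_j,\h)\le\delta$, and then \eqref{eq:growth} at $\bmu_j-\h$ and at $\bmu_i$. This gives
\[
G(\bmu_j+\h)\le2G(\bmu_j)+\delta-G(\bmu_j-\h)\le G(\bmu_j)+2\delta\le G(\bmu_i)+3\delta .
\]
Now \eqref{eq:growth} for the index $i$ yields $\|\bmu_j+\h-\bmu_i\|_i\le4/a$. Thus $\bmu_j+\cS_j\subseteq\bmu_i+\frac4a\cS_i$.

Among the indices $j$ with $\y\in\cY_j'$, let $i$ minimize $\vol\cS_j$. For all these indices, the disjoint sets $\bmu_j+t\cS_j$ lie in $\bmu_i+\frac4a\cS_i$ and have volume at least $t^p\vol\cS_i$. So there are at most $(4/(at))^p$ of them. Integrating over $\y\in\cB_{8M}$, we conclude that
\[
(a\delta)^p\sum_j\vol\cS_j^\circ=\sum_j\vol\cY_j'\le\Big(\frac4{at}\Big)^p\vol\cB_{8M}.
\]
The lemma follows from $\vol\cS_j^\circ\ge c/\vol\cS_j$.
\end{proof}

\end{document}
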